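\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\dsi}{\,\mathrm{d}\sigma}

\begin{document}

\title[CKN stability by completing the square]
{The stability of the Caffarelli-Kohn-Nirenberg inequalities by
completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the stability theorem of Cazacu, Flynn, Lam and
Lu for the $L^{2}$-Caffarelli-Kohn-Nirenberg inequalities. One pointwise
identity, used with three multipliers, writes the scale non-invariant
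deficit as a sum of five nonnegative terms. Two of them control the
distance to an explicit optimizer. Apart from calculus, the only input is
the Poincar\'e inequality on the unit sphere. No theorem on log-concave
measures, series expansion or compactness argument is needed. The same
computation gives the explicit constant of Do, Lam, Lu and Nguyen, and the
sharp stability of the Heisenberg Uncertainty Principle in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

The classical Hardy inequality
\[
\int_{\R^{N}}|\nabla u|^{2}\dx\geq\Big(\frac{N-2}{2}\Big)^{2}
\int_{\R^{N}}\frac{|u|^{2}}{|x|^{2}}\dx,
\qquad u\in C_{0}^{\infty}(\R^{N}),\ N\geq3,
\]
is proved by expanding a square. So is the $L^{2}$ subfamily of the
Caffarelli-Kohn-Nirenberg inequalities \cite{CKN}. The purpose of this note
is to prove the \emph{stability} of that subfamily in the same way.

All functions are real valued. For $a,b\in\R$ put
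\[
A(u)=\int_{\R^{N}}\frac{|\nabla u|^{2}}{|x|^{2b}}\dx,\qquad
B(u)=\int_{\R^{N}}\frac{|u|^{2}}{|x|^{2a}}\dx,\qquad
\|u\|^{2}=\int_{\R^{N}}\frac{|u|^{2}}{|x|^{a+b+1}}\dx,
\]
and
\[
\kappa=b+1-a,\qquad m=N-2-2b,\qquad n=m+\kappa=N-a-b-1 .
\]
When the weights are locally integrable, $X_{a,b}$ denotes the completion
of $C_{0}^{\infty}(\R^{N})$ for the norm $(A+B)^{1/2}$. For $\kappa>0$ and
$m\geq0$, the sharp $L^{2}$-Caffarelli-Kohn-Nirenberg inequality
\cite{CC09,CFL21,Cos08} says that the deficit
\[
\delta_{1}(u)=A(u)^{1/2}B(u)^{1/2}-\frac{n}{2}\|u\|^{2}
\]
is nonnegative. It vanishes exactly on
\[
E_{a,b}=\big\{\alpha e^{-\beta|x|^{\kappa}/\kappa}:\alpha\in\R,\ \beta>0\big\}.
\]
The case $a=-1$, $b=0$ is the Heisenberg Uncertainty Principle.

Following the work of Brezis and Lieb \cite{BL85} and of Bianchi and Egnell
\cite{BE91} on the Sobolev inequality, one asks whether the deficit
controls the distances
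\[
d_{1}(u)=\inf_{z\in E_{a,b}}\|u-z\|,\qquad
d_{2}(u)=\inf\big\{\|u-z\|:z\in E_{a,b},\ \|z\|=\|u\|\big\}.
\]
In the Heisenberg case, a stability estimate was obtained by McCurdy and
Venkatraman \cite{McV21}, with explicit constants by Fathi \cite{Fat21},
and with sharp constants by Cazacu, Flynn, Lam and Lu \cite{CFLL}. For the
weighted inequalities, the main result of the last paper is the following.

\medskip
\noindent\textbf{Theorem (Cazacu-Flynn-Lam-Lu \cite[Theorem 1.1]{CFLL}).}
\textit{If $0\leq b<\frac{N-2}{2}$, $a\leq\frac{Nb}{N-2}$ and
$a+b+1=\frac{2bN}{N-2}$, then $\delta_{1}(u)\geq C\,d_{2}(u)^{2}$ on
$X_{a,b}$ for some $C=C(N,a,b)>0$.}
\medskip

The proof in \cite{CFLL} writes the deficit as a weighted Dirichlet
integral and removes the power weight by a nonlinear change of variables.
It then invokes the theorem that log-concave probability measures satisfy a
Poincar\'e inequality; see also \cite{DFLL}. Do, Lam, Lu and Nguyen
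\cite{DLLN} recently removed the restrictions on $(a,b)$ and found an
explicit constant, by expanding in spherical harmonics and generalized
Laguerre polynomials. A second argument in \cite{DLLN}, designed for
$L^{p}$, separates the radial and angular variables and reduces to a
one-dimensional log-concave measure. Wei and Wu \cite{WW} treat a version
with the radial derivative, using Muckenhoupt's criterion and Laguerre
expansions.

We assume that
\begin{equation}\label{H}
\kappa>0,\qquad n>0,\qquad m>-2,\qquad\gamma>0,
\end{equation}
where $\gamma$ is the larger root of
\[
\gamma(\gamma+m)=N-1.
\]
The condition $\gamma>0$ is automatic for $N\geq2$. Our main goal is an
elementary proof of the following statement.

\begin{theorem}\label{E1}
Assume \eqref{H} and let $K=\min\{\kappa,\gamma\}$. Then for all
$u\in X_{a,b}$,
\[
\delta_{1}(u)\geq K\,d_{1}(u)^{2}\qquad\text{and}\qquad
\delta_{1}(u)\geq\frac{K}{2}\,d_{2}(u)^{2}.
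\]
\end{theorem}

This contains the theorem of Cazacu, Flynn, Lam and Lu. Indeed, their first
hypothesis gives $N\geq3$ and $m>0$, their second gives
$\kappa\geq\frac{m}{N-2}>0$, and their third is not needed. The constant is
not new: for $m\geq0$, the first estimate is \cite[Theorem 1.1(i)]{DLLN}.
Our contribution is the proof.

We work with the scale non-invariant deficit and one fixed optimizer,
\[
D(u)=A(u)+B(u)-n\|u\|^{2},\qquad g(x)=e^{-|x|^{\kappa}/\kappa}.
\]
The deficit $D$ also controls the stronger norm given by
$\|u\|_{*}^{2}=A(u)+B(u)+\|u\|^{2}$.

\begin{theorem}\label{E2}
Assume \eqref{H}. Then for all $u\in X_{a,b}$,
\[
D(u)\geq\frac{2K}{2K+n+1}\inf_{c\in\R}\|u-cg\|_{*}^{2}.
\]
If $\gamma\leq\kappa$, then $u=x_{1}|x|^{\gamma-1}g$ gives equality here
and in both estimates of Theorem \ref{E1}.
\end{theorem}

In particular, we recover Theorems 1.2--1.4 of \cite{CFLL} without the
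Gaussian Poincar\'e inequality. Write
$\delta_{2}(u)=A(u)B(u)-\frac{n^{2}}{4}\|u\|^{4}$.

\begin{theorem}\label{E3}
Let $N\geq1$, $a=-1$ and $b=0$. If $u\in W^{1,2}(\R^{N})$ and
$|x|u\in L^{2}(\R^{N})$, then
\begin{align*}
\delta_{1}(u)&\geq d_{1}(u)^{2},&
\delta_{2}(u)&\geq N\|u\|^{2}d_{1}(u)^{2}+d_{1}(u)^{4},\\
\delta_{1}(u)&\geq\tfrac12d_{2}(u)^{2},&
\delta_{2}(u)&\geq\tfrac N2\|u\|^{2}d_{2}(u)^{2}+\tfrac14d_{2}(u)^{4},
\end{align*}
and $D(u)\geq\frac{2}{N+3}\inf_{c}\|u-cg\|_{*}^{2}$. All five are
equalities for $u=x_{1}e^{-|x|^{2}/2}$.
\end{theorem}

The idea lies in the choice of the optimizer. Instead of projecting $u$
onto $g$, we take the multiple $cg$ that equals the mean of $u$ on the
single sphere $2|x|^{\kappa}=n$. The radial part of $u-cg$ vanishes there,
so its square can be completed with a multiplier that has a pole on that
sphere. The non-radial part needs only a constant multiplier. These two
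one-line computations, recorded in \eqref{V}, replace the change of
variables and the log-concave Poincar\'e inequality of \cite{CFLL}, as well
as the expansions of \cite{DLLN}.

Each device used here has a history. Completing a square with the
logarithmic derivative of a solution is the classical method of Jacobi and
Picone, also known as the ground state representation \cite{FS08}. Its use
up to a zero of the solution is familiar from Sturm-Liouville theory. For
regular multipliers, Lemma \ref{key} is a form of \cite[Lemma 2.1]{CFLL},
and the passage from $D$ to $\delta_{1}$ by dilation is also taken from
\cite{CFLL}. Our radial and non-radial estimates correspond to
\cite[Theorems 1.3 and 1.4]{DLLN}. The radial one amounts to the Poincar\'e
inequality for the gamma distribution, and variance bounds of that kind
have elementary proofs in probability; see Cacoullos \cite{Cac82}. Combining
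a radial estimate with the Poincar\'e inequality on the sphere is the
approach of Bobkov \cite{Bob03} and of Bonnefont, Joulin and Ma \cite{BJM}.
The short passage to $d_{2}$ is due to Huang and Ye \cite{HY}.

Section 2 contains the identities. Section 3 deduces the stability
estimates from them.

\section{$L^{2}$-Caffarelli-Kohn-Nirenberg identities with a multiplier}

Write $x=r\sigma$ with $\sigma\in\Sph$. A prime denotes $\partial_{r}$, and
$\nabla_{\sigma}$ is the gradient on $\Sph$. If $N=1$, then
$\mathrm{d}\sigma$ is the counting measure on $\{\pm1\}$ and
$\nabla_{\sigma}=0$. With
\[
s=r^{\kappa},\qquad\mathrm{d}\mu=r^{m-1}\,\mathrm{d}r\dsi,
\]
we have $rs'=\kappa s$, $rg'=-sg$, and
\begin{equation}\label{polar}
\|f\|^{2}=\int sf^{2}\dmu,\qquad
D(f)=\int\big[(rf')^{2}+(s^{2}-ns)f^{2}+|\nabla_{\sigma}f|^{2}\big]\dmu.
\end{equation}

\subsection{Completing the square}

For a multiplier $P=P(r)$ set
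\[
V_{P}=(2s-m)P-P^{2}-rP',\qquad
S_{P}(f)=\int\big(rf'+(s-P)f\big)^{2}\dmu\geq0.
\]
The product rule gives
\[
r^{1-m}\big(r^{m}(s-P)f^{2}\big)'=(ns-mP-rP')f^{2}+2(s-P)f\,rf'.
\]
Hence, wherever $P$ is differentiable,
\begin{equation}\label{point}
(rf')^{2}+(s^{2}-ns)f^{2}
=\big(rf'+(s-P)f\big)^{2}+V_{P}f^{2}-r^{1-m}\big(r^{m}(s-P)f^{2}\big)'.
\end{equation}
Integrating against $\mu$ over $\varepsilon<r<1/\varepsilon$ and letting
$\varepsilon\to0$ proves the following lemma.

\begin{lemma}\label{key}
Let $f\in C^{1}(\R^{N}\setminus\{0\})$ with $\|f\|_{*}<\infty$, and let $P$
be $C^{1}$ on $(0,\infty)$ except possibly at one point. Suppose that $Pf$
extends to a $C^{1}$ function on $\R^{N}\setminus\{0\}$, that
$V_{P}f^{2}\in L^{1}(\mu)$, and that the boundary term $r^{m}(s-P)f^{2}$
tends to $0$ uniformly as $r\to0$ and as $r\to\infty$. Then
\[
D(f)=S_{P}(f)+\int\big(V_{P}f^{2}+|\nabla_{\sigma}f|^{2}\big)\dmu.
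\]
\end{lemma}

We use the three multipliers $0$, $\gamma$ and
$Q=\dfrac{2\kappa s}{2s-n}$, for which
\begin{equation}\label{V}
V_{0}=0,\qquad V_{\gamma}=2\gamma s-(N-1),\qquad V_{Q}=2\kappa s.
\end{equation}
The second formula is the definition of $\gamma$. For the third,
\[
Q^{2}+rQ'=\frac{4\kappa^{2}s^{2}-2\kappa^{2}ns}{(2s-n)^{2}}=\kappa Q,
\qquad\text{so}\qquad V_{Q}=(2s-m-\kappa)Q=2\kappa s.
\]

\subsection{An exact formula for the deficit}

Let $u\in C_{0}^{\infty}(\R^{N})$, let $\bar u(r)$ be its mean over
$\{|x|=r\}$, and let $R=(n/2)^{1/\kappa}$ be the pole of $Q$. Put
\[
c=\frac{\bar u(R)}{g(R)},\qquad v=\bar u-cg,\qquad w=u-\bar u.
\]
Thus $u-cg=v+w$, where $v$ is radial, $v(R)=0$, and $w$ has mean zero on
every sphere about the origin.

\begin{theorem}\label{T1}
Under \eqref{H}, we have $\|u-cg\|^{2}=\|v\|^{2}+\|w\|^{2}$ and
\begin{equation}\label{exact}
\begin{split}
D(u)=D(u-cg)={}&2\kappa\|v\|^{2}+2\gamma\|w\|^{2}+S_{Q}(v)+S_{\gamma}(w)\\
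&+\int\big(|\nabla_{\sigma}w|^{2}-(N-1)w^{2}\big)\dmu.
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Since $rg'+sg=0$ and $\nabla_{\sigma}g=0$, Lemma \ref{key} with $P=0$,
applied to $u$ and to $u-cg$, gives $D(u)=D(u-cg)$. The function $v$ is
radial, while $w$ and $w'$ have mean zero on spheres. So the cross terms in
\eqref{polar} vanish:
\[
\|v+w\|^{2}=\|v\|^{2}+\|w\|^{2},\qquad D(v+w)=D(v)+D(w).
\]
Apply the lemma to $v$ with $P=Q$ and to $w$ with $P=\gamma$. By \eqref{V},
the sum of the two results is \eqref{exact}.

It remains to check the hypotheses of the lemma. The functions $u$, $u-cg$,
$v$, $w$ are smooth for $r>0$. So is $Qv$, because $v(R)=0$ and the pole of
$Q$ is simple. For large $r$, all four functions are multiples of $g$, so
the integrals converge and the boundary terms vanish at infinity. As
$r\to0$, each of them satisfies $f=O(1)$ and $r|\nabla f|=O(r+s)$.
Moreover, $Q=O(s)$ and $w=O(r)$. Hence the integrands of $\|f\|_{*}^{2}$
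and $\int V_{P}f^{2}\dmu$ with respect to $\mu$ are $O(s+r^{2})$, and the
boundary terms are $O(r^{n}+r^{m+2})$. This suffices, since $n>0$ and
$m+2>0$.
\end{proof}

\section{The stability estimates}

The one result that we quote is the Poincar\'e inequality on the unit
sphere \cite[Chapter II]{Cha84}: if $h\in C^{1}(\Sph)$ has mean zero, then
\begin{equation}\label{sphere}
\int_{\Sph}|\nabla_{\sigma}h|^{2}\dsi\geq(N-1)\int_{\Sph}h^{2}\dsi,
\end{equation}
with equality for $h=\sigma_{1}$. For $N=1$ both sides are zero. Remark
\ref{R1} shows that the theorem of Cazacu, Flynn, Lam and Lu can be
obtained without even this citation.

\subsection{The stability of the Caffarelli-Kohn-Nirenberg inequalities}

\begin{proof}[Proof of Theorem \ref{E1}]
By \eqref{sphere}, the last term of \eqref{exact} is nonnegative. So for
$u\in C_{0}^{\infty}(\R^{N})$,
\begin{equation}\label{gap}
D(u)\geq2K\inf_{c\in\R}\|u-cg\|^{2}.
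\end{equation}
In particular $n\|u\|^{2}\leq A(u)+B(u)$. Both sides of \eqref{gap} are
therefore continuous on $X_{a,b}$, and \eqref{gap} holds there.

If $\|u\|=1$, choose $z=\pm g/\|g\|$ so that $t=\langle u,z\rangle\in[0,1]$,
where the inner product is that of $\|\cdot\|$. Then
\[
\inf_{c}\|u-cg\|^{2}=1-t^{2}\geq1-t=\tfrac12\|u-z\|^{2}
\geq\tfrac12d_{2}(u)^{2}.
\]
By homogeneity, every $u\in X_{a,b}$ thus satisfies
\begin{equation}\label{both}
D(u)\geq2K\max\big\{d_{1}(u)^{2},\tfrac12d_{2}(u)^{2}\big\}.
\end{equation}
The dilations $u_{\lambda}(x)=\lambda^{n/2}u(\lambda x)$ preserve
$\|\cdot\|$ and $E_{a,b}$, and hence the right side of \eqref{both}. On the
other hand,
\[
\inf_{\lambda>0}D(u_{\lambda})
=\inf_{\lambda>0}\big(\lambda^{\kappa}A(u)+\lambda^{-\kappa}B(u)\big)
-n\|u\|^{2}=2\delta_{1}(u).
\]
Applying \eqref{both} to $u_{\lambda}$ and taking the infimum proves the
theorem.
\end{proof}

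\begin{proof}[Proof of Theorem \ref{E2}]
For $u\in C_{0}^{\infty}(\R^{N})$ and $c$ as in Theorem \ref{T1},
\[
\|u-cg\|_{*}^{2}=D(u-cg)+(n+1)\|u-cg\|^{2}
\leq\Big(1+\frac{n+1}{2K}\Big)D(u).
\]
The estimate follows by density.

Now let $\gamma\leq\kappa$ and $u=\sigma_{1}r^{\gamma}g$. By \eqref{H},
$m+2\gamma=\gamma+(N-1)/\gamma>0$, so $\|u\|_{*}$ and $\int u^{2}\dmu$ are
finite. Take cutoffs $\eta_{j}\in C_{0}^{\infty}(\R^{N}\setminus\{0\})$
equal to $1$ for $1/j\leq r\leq j$, with $\eta_{j}$ and
$r|\nabla\eta_{j}|$ uniformly bounded. Then $\|u-\eta_{j}u\|_{*}\to0$ by
dominated convergence, so $u\in X_{a,b}$.

Lemma \ref{key} applies with $P=\gamma$, the boundary term being
$O(r^{m+2\gamma})$ at the origin. Since $S_{\gamma}(u)=0$ and
\eqref{sphere} is an equality for $\sigma_{1}$, we get
\[
2\delta_{1}(u)\leq D(u)=2K\|u\|^{2}.
\]
As $u$ is odd, it is orthogonal to $E_{a,b}$ for both $\|\cdot\|$ and
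$\|\cdot\|_{*}$. Therefore
\[
d_{1}(u)^{2}=\tfrac12d_{2}(u)^{2}=\|u\|^{2},\qquad
\inf_{c}\|u-cg\|_{*}^{2}=\|u\|_{*}^{2}=(2K+n+1)\|u\|^{2},
\]
and all three estimates are equalities.
\end{proof}

\begin{remark}\label{R1}
For $N\geq2$, inequality \eqref{sphere} with $2/\pi^{2}$ in place of $N-1$
has the following standard proof. Let $\xi,\zeta$ be independent uniform
points of $\Sph$. Let $z_{t}$, $0\leq t\leq1$, run along the shortest arc
from $\xi$ to $\zeta$ at constant speed, which is at most $\pi$. The law of
each $z_{t}$ is rotation invariant, hence uniform. For $h$ of mean zero,
the Cauchy-Schwarz inequality gives
\[
2\,\mathbb{E}\,h(\xi)^{2}=\mathbb{E}\big(h(\xi)-h(\zeta)\big)^{2}
\leq\pi^{2}\int_{0}^{1}\mathbb{E}|\nabla_{\sigma}h(z_{t})|^{2}\,\mathrm{d}t
=\pi^{2}\,\mathbb{E}|\nabla_{\sigma}h(\xi)|^{2}.
\]
If $\gamma>0$ is defined by $\gamma(\gamma+m)=2/\pi^{2}$, the proof of
Theorem \ref{E1} is otherwise unchanged, and gives a smaller positive
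constant.
\end{remark}

\begin{remark}
The other parameter regions of \cite{DLLN} reduce to ours by the
Emden-Fowler substitution, as used in \cite{CC09}. Let $N\geq2$,
$\kappa\neq0$ and $u\in C_{0}^{\infty}(\R^{N}\setminus\{0\})$. Write
$u=r^{-m/2}F(t,\sigma)$ with $t=\epsilon\log r$ and
$\epsilon=\operatorname{sign}\kappa$. Then $A(u)$, $B(u)$ and $\|u\|^{2}$
are the integrals over $\R\times\Sph$ of
\[
(\partial_{t}F)^{2}+|\nabla_{\sigma}F|^{2}+\tfrac{m^{2}}{4}F^{2},\qquad
e^{2|\kappa|t}F^{2},\qquad e^{|\kappa|t}F^{2}.
\]
These depend only on $|m|$ and $|\kappa|$. So Theorem \ref{E1} holds for
such $u$, with $n$ and $K$ computed from $|m|$ and $|\kappa|$, and with the
optimizers $\alpha r^{(\epsilon|m|-m)/2}e^{-\beta r^{\kappa}/|\kappa|}$.
\end{remark}

\subsection{The stability of the Heisenberg Uncertainty Principle}

\begin{proof}[Proof of Theorem \ref{E3}]
Here $\kappa=2$, $m=N-2$, $n=N$ and $\gamma=1$. So \eqref{H} holds for
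every $N\geq1$, and $K=1$. By truncation and mollification, the functions
in the statement belong to $X_{-1,0}$. The estimates for $\delta_{1}$ and
$D$, with the stated case of equality, are Theorems \ref{E1} and \ref{E2}.
Those for $\delta_{2}$ follow from the identity
$\delta_{2}(u)=N\|u\|^{2}\delta_{1}(u)+\delta_{1}(u)^{2}$.
\end{proof}

\end{document}
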